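\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\per}{\operatorname{Per}_s}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Nonlocal minimal graphs on unbounded domains]
{The Dirichlet problem for nonlocal minimal graphs on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlocal minimal graphs over unbounded domains, for exterior data of
arbitrary growth. On every locally Lipschitz domain and for every locally
bounded datum, we find a generalized solution that is finite and smooth on any
prescribed bounded part of the domain.

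On a convex domain of $\R^n$, a solution that is finite everywhere exists for
all data, unless the domain is a half-space and $n\ge3$. In that case the datum
$|x|^p$ admits a solution if and only if $p\le n/(n-1)$, whatever the fractional
parameter.

The proofs use the Borsuk--Ulam theorem and barriers built from Riesz potentials.
\end{abstract}

\subjclass[2020]{49Q05, 35R11, 53A10}
\keywords{Nonlocal minimal graphs, Dirichlet problem, unbounded domains.}

\maketitle

\section{Introduction}

We consider the question of whether a graph prescribed outside a cylinder can be
completed to a graph that minimizes the fractional perimeter inside it.

Let $n\ge1$ and $s\in(0,1)$. For disjoint sets $F,G\subseteq\R^{n+1}$, put
$$L(F,G):=\iint_{F\times G}\frac{dX\,dY}{|X-Y|^{n+1+s}}.$$
Following \cite{CRS}, the $s$-perimeter of $E$ in $D\subseteq\R^{n+1}$ is
$$\per(E,D):=L(E\cap D,E^c)+L(D\setminus E,E\setminus D).$$
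Throughout the paper, $\Omega\subsetneq\R^n$ is an open set such that
$\Omega\cap B_R$ has finite $s$-perimeter in $\R^n$ for every $R$. This holds,
for instance, if $\Omega$ is locally Lipschitz. A set $E$ is \emph{$s$-minimal
in $\Omega\times\R$} if, for each $D=(\Omega\cap B_R)\times(-R,R)$, it minimizes
$\per(\cdot,D)$ among the sets that agree with $E$ outside $D$. A measurable
function $u:\R^n\to[-\infty,+\infty]$ is an \emph{$s$-minimal graph over
$\Omega$} if its subgraph $\{(x,t):t<u(x)\}$ is $s$-minimal in $\Omega\times\R$.

A \emph{datum} is a measurable function $g:\R^n\setminus\Omega\to\R$ that is
bounded on bounded sets. The Dirichlet problem is
\begin{equation}\label{DP}
u\text{ is an $s$-minimal graph over }\Omega,\qquad
u=g\ \text{ in }\R^n\setminus\Omega .
\end{equation}
We call any such $u$ a \emph{generalized solution}. We call it a
\emph{solution} if it is also bounded on bounded sets and of class $C^\infty$ in
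$\Omega$. Continuity across $\partial\Omega$ is not required, since it typically
fails \cite{DSV2}.
\medskip

For bounded $\Omega$, problem \eqref{DP} is well understood. Dipierro, Savin and
Valdinoci \cite{DSV} proved that minimizers are subgraphs when $\partial\Omega$
is $C^{1,1}$ and $g$ is continuous, and that they are smooth when $n=2$.
Smoothness in all dimensions is due to Cabr\'e and Cozzi \cite{CC}. Cozzi and
Lombardini \cite{CL} obtained existence and uniqueness in Lipschitz domains for
a large class of data. For the regularity of the boundary trace, see
\cite{DSV3}.

For unbounded $\Omega$, $s$-minimal sets with given exterior data always exist
\cite{L}. However, they may contain entire vertical lines, so the question is
whether their height can be kept finite. In a bounded domain this follows from
an a priori bound \cite[Lemma 3.3]{DSV}. In an unbounded domain there is no such
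bound: over a half-space, the functions equal to $+\infty$ or to $-\infty$ in
$\Omega$ are generalized solutions for every datum.
\medskip

Our first result says that the height can always be kept finite on a region as
large as we wish. It requires no assumption on the shape of the domain or on the
growth of the datum.

\begin{theorem}\label{T1}
For every $\Omega$, every datum $g$ and every $r>0$, problem \eqref{DP} has a
generalized solution that is bounded in $B_r$ and of class $C^\infty$ in
$\Omega\cap B_r$.
\end{theorem}

For many domains one can take $r=\infty$. Write $\R^n_+:=\{x_1>0\}$.

\begin{theorem}\label{T2}
Let $\Omega\subseteq\R^n_+$. Assume that either $n\le2$, or
\begin{equation}\label{thick}
\limsup_{R\to\infty}\frac{|(\R^n_+\setminus\Omega)\cap B_R|}{R^{n-1}}=+\infty .
\end{equation}
Then \eqref{DP} has a solution for every datum.
\end{theorem}

In general, however, Theorem \ref{T1} cannot be improved. In higher dimensions
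the half-space has a critical rate of growth, which does not depend on $s$.

\begin{theorem}\label{T3}
Let $n\ge3$ and $\Omega=\R^n_+$.
\begin{enumerate}
\item[(i)] If $|g(x)|\le C(1+|x|)^{\frac n{n-1}}$ for some $C>0$, then
\eqref{DP} has a solution.
\item[(ii)] If $g(x)\ge c|x|^p-C$ for some $c,C>0$ and $p>\frac n{n-1}$, then
\eqref{DP} has no solution. More precisely, let $E$ be any $s$-minimal set in
$\Omega\times\R$ that agrees with the subgraph of $g$ outside $\Omega\times\R$.
Then either $E\supseteq\Omega\times\R$, or $E\subseteq\{x_1\le a\}$ for some
$a\in\R$.
\end{enumerate}
\end{theorem}

For example, half of the paraboloid $t=|x|^2$ can be completed to a nonlocal
minimal graph in $\R^3$, but not in $\R^4$. Together, the last two theorems
settle the case of convex domains.

\begin{corollary}\label{COR}
Let $\Omega\subsetneq\R^n$ be convex. Then \eqref{DP} has a solution for every
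datum if and only if $n\le2$ or $\Omega$ is not a half-space.
\end{corollary}

The use of generalized solutions, and of the sets where they are infinite, comes
from the classical theory of Miranda \cite{M}. For the classical Dirichlet
problem on unbounded convex domains, see Massari and Miranda \cite{MM} and, in
the plane, Collin and Krust \cite{CK}. Under assumption \eqref{thick} we follow
Miranda's strategy and show that \emph{every} generalized solution is finite.

On a general domain this is false, and a good generalized solution has to be
selected. Adjusting one constant at infinity controls the height at one point,
but it does not prevent divergence to $+\infty$ in one region and to $-\infty$
in another. We therefore cut the datum into pieces supported in very distant
annuli and multiply each piece by a parameter. Since the equation is odd, the
Borsuk--Ulam theorem provides parameters for which the effects of the pieces on
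$B_r$ cancel. The comparison principle then restores the original datum, at a
cost that involves only the previous annuli.

The restriction on the dimension in Theorems \ref{T2} and \ref{T3} has a simple
origin. If $g$ grows quickly, the surface is nearly vertical at large scales,
and the region above the graph of $g$ looks like a vertical half-line. The
linearized operator on a vertical hyperplane is $(-\Delta)^{\frac{1+s}2}$ in
$\R^n$, and a half-line is polar for this operator exactly when $n\ge3$.
\medskip

Our results concern existence only. We do not know whether, for $n=2$,
problem \eqref{DP} has a solution on every domain. We also make no progress on
the classification of minimizing cones, which is the main open problem of the
regularity theory (see \cite{T} for its current status).
\medskip

Section \ref{S2} collects known facts and treats bounded domains.
Section \ref{S3} contains the proof of Theorem \ref{T1}. In Section \ref{S4} we
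establish three results on sets that lie near a vertical hyperplane. They are
used in Section \ref{S5} to prove the remaining existence statements, and in
Section \ref{S6} to prove nonexistence.

\section{Preliminary facts and the problem in bounded domains}\label{S2}

Sets are identified up to null sets. We denote by $\overline F$ the closed set
of points all of whose neighborhoods meet $F$ in positive measure. Balls in
$\R^n$ are denoted by $B_R$, and balls in $\R^{n+1}$ by $\B_R$. The vertical
unit vector is $e$. The letters $c$ and $C$ denote positive constants that may
change from line to line.

We say that $F$ is a \emph{subsolution} in an open set $U\subseteq\R^{n+1}$ if
$$L(A,F^c)\le L(A,F\setminus A)\qquad\text{for every bounded }A\subseteq F\cap U.$$
Let $E$ be $s$-minimal in $\Omega\times\R$ and let $F$ be $E$ or $E^c$. Then $F$
is a subsolution in every open set $U$ with $F\cap U\subseteq\Omega\times\R$.
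The nonlocal mean curvature is
$$H[F](X):={\rm PV}\int_{\R^{n+1}}\big(\chi_{F^c}-\chi_F\big)\,K_X,
\qquad K_X(Y):=|X-Y|^{-n-1-s}.$$
We use the following published results.

\begin{enumerate}
\item[(A)] \emph{Density estimate} \cite[Theorem 4.1]{CRS}. If $F$ is a
subsolution in $\B_\rho(X)$ and $X\in\overline F$, then
$|F\cap\B_\rho(X)|\ge c\rho^{n+1}$, with $c=c(n,s)$.
\item[(B)] \emph{Viscosity inequality} \cite[Section 5]{CRS}. If $F$ is a
subsolution near $X\in\overline F$, and $F^c$ contains a ball whose boundary
passes through $X$, then $H[F](X)\le0$. Also, half-spaces are $s$-minimal.
\item[(C)] \emph{Regularity} \cite[Theorem 1.1]{CC}, \cite[Theorem 1.1]{FV}. If
$u:\R^n\to\R$ is an $s$-minimal graph over a ball $B$ and $|u|\le M$ in $B$,
then $u\in C^\infty(B)$, with interior gradient bounds depending only on
$n,s,B,M$. Moreover, Lipschitz $s$-minimal surfaces are smooth.
\end{enumerate}

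We mostly apply (B) in the following form. Let $F$ be a subsolution near
$X\in\overline F$. Suppose that $\partial G$ is $C^2$ near $X\in\partial G$, and
that $F\subseteq G$ near $X$. Then
\begin{equation}\label{touch}
\int_{G\setminus F}K_X\le\int_{F\setminus G}K_X-\frac12H[G](X).
\end{equation}

We also use compactness. Let $E_j$ be $s$-minimal in $\Omega\times\R$, and
suppose that the $E_j$ converge in $L^1_{\rm loc}$ outside $\Omega\times\R$.
Then a subsequence converges in $L^1_{\rm loc}(\R^{n+1})$ to an $s$-minimal set.
Indeed, for $D=(\Omega\cap B_R)\times(-R,R)$, comparison with $E_j\setminus D$
gives $\per(E_j,D)\le L(D,D^c)<\infty$. Hence $\chi_{E_j\cap D}$ is bounded in
$W^{s,1}(\R^{n+1})$. The interactions inside $D$ are lower semicontinuous, and
those between $D$ and $D^c$ pass to the limit by dominated convergence. The same
argument applies if $E_j$ is $s$-minimal only in $(\Omega\cap B_j)\times\R$.

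The next lemma is essentially contained in \cite{DSV,CL}. We include a proof
because $\Omega\cap B_R$ need not be Lipschitz.

\begin{lemma}\label{bounded}
Let $\omega\subset\R^n$ be open and bounded, with finite $s$-perimeter. For each
$g\in L^\infty(\R^n\setminus\omega)$ there is a unique bounded $s$-minimal graph
$S_\omega g$ over $\omega$ that equals $g$ outside $\omega$. Moreover,
\begin{equation}\label{contr}
S_\omega(-g)=-S_\omega g,\qquad
\|S_\omega g_1-S_\omega g_2\|_{L^\infty}\le\|g_1-g_2\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Let $D=\omega\times(-M,M)$. Suppose that $E$ and $F$ are minimizers in $D$, and
that $E\setminus D\subseteq F\setminus D$, with a difference of positive
measure. We have
$$\per(E\cap F,D)+\per(E\cup F,D)+2L(E\setminus F,F\setminus E)
=\per(E,D)+\per(F,D).$$
By minimality $L(E\setminus F,F\setminus E)=0$, and therefore $E\subseteq F$.

Extend $g$ by zero and let $M>\|g\|_{L^\infty}$. Minimize $\per(\cdot,D)$ with
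the subgraph of $g$ as exterior datum. By comparison with horizontal
half-spaces, the minimizer lies between $\{t<-\|g\|_{L^\infty}\}$ and
$\{t<\|g\|_{L^\infty}\}$. Letting $M\to\infty$, we obtain an $s$-minimal set in
$\omega\times\R$ with the same bounds.

Let $E_1,E_2$ be $s$-minimal in $\omega\times\R$, each lying between two such
half-spaces, with data $g_1\le g_2$. The comparison above, with $M$ large, gives
$E_1\subseteq E_2+\tau e$ for every $\tau>0$. Taking $E_1=E_2$ shows that these
sets are subgraphs. Letting $\tau\to0$ shows that they are unique and that
$S_\omega$ preserves order. By uniqueness, $S_\omega$ is odd and commutes with
the addition of constants. This proves \eqref{contr}.
\end{proof}

\begin{lemma}\label{PN}
Let $u$ be a generalized solution of \eqref{DP}, and set $P:=\{u=+\infty\}$ and
$N:=\{u=-\infty\}$. Then $P\times\R$ and $N\times\R$ are $s$-minimal in
$\Omega\times\R$ and are subsolutions in $\R^{n+1}$. If $|P|=|N|=0$, then $u$ is
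a solution.
\end{lemma}

\begin{proof}
Let $E$ be the subgraph of $u$. As $\tau\to+\infty$, the sets $E-\tau e$
converge to $P\times\R$, which is therefore $s$-minimal. Since
$P\subseteq\Omega$, it is a subsolution in $\R^{n+1}$.

Suppose that $u$ is not bounded above in some $B_R$. For all large $\tau$ there
is then a point $(x,\tau)\in\overline E$ with $|x|\le R$, and $E$ is a
subsolution in $\B_1(x,\tau)$ because $g$ is locally bounded. By (A),
$|\{u>\tau-1\}\cap B_{R+1}|\ge c$, whence $|P|>0$.

The same arguments apply to $-u$. Smoothness follows from (C).
\end{proof}

\section{A topological selection argument and proof of Theorem \ref{T1}}\label{S3}

We first show that finitely many odd conditions control the height in $B_r$.

\begin{lemma}\label{tests}
Given $\Omega$ and $r>0$, there exist an integer $m\ge1$ and an odd continuous
map $\Phi:L^\infty(\R^n)\to\R^m$ with the following property. If $u$ is a
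bounded $s$-minimal graph over $\Omega\cap B_{2r}$, with $u=0$ in
$B_{2r}\setminus\Omega$ and $\Phi(u)=0$, then $\|u\|_{L^\infty(B_r)}\le m$.
\end{lemma}

\begin{proof}
Let $\{\zeta_i\}$ be a dense sequence in $L^1(B_{2r})$, let
$T(t):=\max\{-1,\min\{t,1\}\}$, and put
$$\Phi_m(u):=\Big(\int_{B_{2r}}\zeta_i\,T(u)\Big)_{i=1,\dots,m}.$$
Suppose that no $\Phi_m$ has the required property, and let $u_m$ be a
counterexample for $\Phi_m$. Then
\begin{equation}\label{weak}
\int_{B_{2r}}\zeta\,T(u_m)\to0\qquad\text{for every }\zeta\in L^1(B_{2r}).
\end{equation}
After changing signs, we may assume that the subgraph $E_m$ of $u_m$ has a point
$(x_m,m)\in\overline{E_m}$ with $|x_m|\le r$. For $m>r+1$, the set
$$F_m:=(E_m-me)\cap\big(B_{2r}\times(-r,r)\big)$$
is contained in $\Omega\times\R$, and $|F_m|\ge cr^{n+1}$ by (A). By the
$W^{s,1}$ bound of Section \ref{S2}, a subsequence of the $F_m$ converges in
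$L^1$ to a set $F$ with $|F|>0$. Since $T(u_m(x))=1$ whenever $(x,t)\in F_m$,
along this subsequence
$$\int_FT(u_m(x))\,dx\,dt\to|F|>0.$$
This contradicts \eqref{weak} with $\zeta(x)=\int\chi_F(x,t)\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $R\ge2r$, let $\mathcal S_R$ be the set of bounded $s$-minimal graphs over
$\Omega\cap B_R$ that equal $g$ in $B_R\setminus\Omega$. No values are
prescribed outside $B_R$. Put
$$\mu(R):=\inf_{u\in\mathcal S_R}\|u\|_{L^\infty(B_r)},\qquad
\Gamma(R):=\|g\|_{L^\infty(B_R\setminus\Omega)}.$$
The function $\mu$ is nondecreasing, and it is finite by Lemma \ref{bounded}. We
claim that
\begin{equation}\label{mu}
\sup_R\mu(R)<\infty .
\end{equation}

Suppose not, and let $m$ and $\Phi$ be as in Lemma \ref{tests}. We can choose
inductively $2r=R_0<R_1<\dots<R_{m+1}$ so that
\begin{equation}\label{radii}
\mu(R_k)>m+2\Gamma(R_{k-1})\qquad\text{for }k=1,\dots,m+1.
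\end{equation}
Let $\omega_k:=\Omega\cap B_{R_k}$. For $\theta\in[-1,1]^{m+1}$, define
$g_\theta$ on $\R^n\setminus\omega_{m+1}$ by
$$g_\theta:=\theta_k\,g\ \text{ in }(B_{R_k}\setminus B_{R_{k-1}})\setminus\Omega
\quad(1\le k\le m+1),\qquad g_\theta:=0\ \text{ elsewhere}.$$
Set $u_\theta:=S_{\omega_{m+1}}g_\theta$. By \eqref{contr}, the map
$\theta\mapsto\Phi(u_\theta)\in\R^m$ is odd and continuous. The Borsuk--Ulam
theorem gives a zero $\theta$ of this map on the boundary of the cube. Replacing
$\theta$ by $-\theta$ if necessary, we have $\theta_k=1$ for some $k$. Since
$g_\theta=0$ in $B_{2r}\setminus\Omega$, Lemma \ref{tests} yields
$\|u_\theta\|_{L^\infty(B_r)}\le m$.

Now define $\tilde g$ on $\R^n\setminus\omega_k$ by
$$\tilde g:=g\ \text{ in }B_{R_k}\setminus\Omega,\qquad
\tilde g:=u_\theta\ \text{ outside }B_{R_k}.$$
Then $v:=S_{\omega_k}\tilde g$ belongs to $\mathcal S_{R_k}$. Because
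$\theta_k=1$, the functions $\tilde g$ and $u_\theta$ differ only in
$B_{R_{k-1}}\setminus\Omega$, and there by at most $2\Gamma(R_{k-1})$. Also,
$u_\theta$ is a bounded $s$-minimal graph over $\omega_k$. Hence \eqref{contr}
gives $\|v-u_\theta\|_{L^\infty}\le2\Gamma(R_{k-1})$, and so
$$\mu(R_k)\le\|v\|_{L^\infty(B_r)}\le m+2\Gamma(R_{k-1}).$$
This contradicts \eqref{radii} and proves \eqref{mu}.

By \eqref{mu}, there are $u_j\in\mathcal S_j$ that are uniformly bounded in
$B_r$ as $j\to\infty$. A subsequence of their subgraphs converges to a set $E$
that is $s$-minimal in $\Omega\times\R$ and has the required exterior datum.
Since $E\subseteq E+\tau e$ for all $\tau>0$, it is the subgraph of a
generalized solution $u$, which is bounded in $B_r$. By (C), the $u_j$ are
locally equi-Lipschitz in $\Omega\cap B_r$. Thus $u$ is locally Lipschitz there,
and hence smooth.
\end{proof}

\section{Auxiliary estimates near a vertical hyperplane}\label{S4}

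From now on we also write the points of $\R^{n+1}$ as $X=(x_1,z)$, where
$z=(x_2,\dots,x_n,t)\in\R^n$, and we regard $e$ as a vector in the $z$-space. We
fix $\varphi\in C^\infty_c(B_2)$ with $0\le\varphi\le1$ and $\varphi=1$ in
$B_1$.

Let $f:\R^n\to\R$ be Lipschitz, and of class $C^2$ near $z$. Put
$\Delta_wf(z):=2f(z)-f(z+w)-f(z-w)$. At the point $(f(z),z)$ we have
\begin{equation}\label{graphH}
H[\{x_1<f\}]=-H[\{x_1>f\}]=\int_{\R^n}a(w)\,\frac{\Delta_wf(z)}{|w|^{n+1+s}}\,dw,
\end{equation}
where $(1+{\rm Lip}(f)^2)^{-\frac{n+1+s}2}\le a(w)\le1$. To see this, integrate
first in $x_1$, which gives
$$H[\{x_1<f\}]=2\,{\rm PV}\!\int\mathcal G\Big(\frac{f(z)-f(z+w)}{|w|}\Big)
\frac{dw}{|w|^{n+s}},\qquad
\mathcal G(\xi):=\int_0^\xi(1+\tau^2)^{-\frac{n+1+s}2}d\tau .$$
Then symmetrize in $w$ and apply the mean value theorem to the odd function
$\mathcal G$.

For $\vartheta\in(0,1)$, let
$$\M f(z):=\int_{\R^n}
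\frac{\min\{\Delta_wf(z),\,(1-\vartheta)\Delta_wf(z)\}}{|w|^{n+1+s}}\,dw .$$
This operator is positively homogeneous and superadditive. If $f_1\le f_2$, with
equality at $z$, then $\M f_1(z)\ge\M f_2(z)$. By \eqref{graphH}, there is
$\ell=\ell(n,s,\vartheta)>0$ such that
\begin{equation}\label{pucci}
{\rm Lip}(f)\le\ell\quad\Longrightarrow\quad
H[\{x_1<f\}]\ge\M f\ \text{ and }\ H[\{x_1>f\}]\ge\M(-f).
\end{equation}

For $0<b<n$ and $z\ne0$, the composition formula for Riesz kernels
\cite[Chapter I]{La} gives
$$(-\Delta)^{\frac{1+s}2}|z|^{-b}=2^{1+s}\,
\frac{\Gamma(\frac{b+1+s}2)\,\Gamma(\frac{n-b}2)}
{\Gamma(\frac b2)\,\Gamma(\frac{n-1-s-b}2)}\,|z|^{-b-1-s},$$
where $\Gamma$ now denotes Euler's function. The constant has the sign of
$n-1-s-b$. Hence, if $\vartheta$ is small in terms of $n,s,b$, there is $c>0$
such that
\begin{align}
\M(|z|^{-b})&=c\,|z|^{-b-1-s}&&\text{if }b<n-1-s,\label{R+}\\
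\M(-|z|^{-b})&=c\,|z|^{-b-1-s}&&\text{if }b>n-1-s.\label{R-}
\end{align}
Whenever $b$ is fixed below, $\vartheta$ is chosen in this way.

We measure the mean thickness of $F\cap\{x_1>0\}$ at scale $R$ by
$$I_R(F):=R^{1+s}\int_{F\cap\{x_1>0\}}\frac{dX}{(R+|X|)^{n+1+s}}.$$
The first lemma is a weak Harnack inequality. Related arguments appear in the
half-space theorem of Cozzi and Thompson \cite{CT}.

\begin{lemma}\label{WH}
Let $\eta>0$ and let $F\subseteq\{x_1>0\}$ be a subsolution in $\{x_1<2\eta\}$.
Suppose that $\overline F$ meets $\{x_1\le\eta\}$. Then $I_R(F^c)\le C\eta$ for
all large $R$, with $C=C(n,s)$.
\end{lemma}

\begin{proof}
Take $R\ge\eta$ so large that $\overline F$ meets $\{x_1\le\eta,\ |z|<R\}$. Then
$x_1-2\eta\varphi(z/R)$ attains its minimum $\lambda\le-\eta$ over $\overline F$
at a point $X$ with $0\le x_1\le\eta$ and $|z|\le2R$. Let
$$G:=\{x_1>\lambda+2\eta\varphi(z/R)\}.$$
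This set contains both $F$ and $\{x_1>\eta\}$. By \eqref{graphH},
$|H[G](X)|\le C\eta R^{-1-s}$. So \eqref{touch} gives
$$\int_{F^c\cap\{x_1>\eta\}}K_X\le C\eta R^{-1-s}.$$
We have $|X-Y|\le3(R+|Y|)$, and the slab $\{0<x_1<\eta\}$ contributes at most
$C\eta$ to $I_R$. The claim follows.
\end{proof}

The second lemma bounds the thickness by its mean. The proof adapts the argument
of Caffarelli and Silvestre \cite[Theorem 5.1]{CS} to sets.

\begin{lemma}\label{SUP}
There are $\varepsilon_0,C>0$, depending only on $n$ and $s$, with the following
property. If $F$ is a subsolution in $\{x_1>0\}$ and $I_R(F)\le\varepsilon_0R$,
then $x_1\le C\,I_R(F)$ on $\overline F\cap\B_{R/2}$.
\end{lemma}

\begin{proof}
By scaling, assume $R=1$ and write $I:=I_1(F)$. Let
$Z:=\overline F\cap\{0\le x_1\le1,\ |z|\le1\}$. Applying (A) in $\B_{x_1}(X)$,
we find
\begin{equation}\label{rough}
x_1^{n+1}\le C_1I\qquad\text{on }Z.
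\end{equation}
In particular $x_1<1/2$ on $Z$, if $\varepsilon_0$ is small. We may assume that
$Z\neq\varnothing$. It suffices to prove that
$$\lambda:=\max_Z\,x_1(1-|z|)^n\le\Lambda I$$
for a large constant $\Lambda$.

Suppose that $\lambda>\Lambda I$, and let the maximum be attained at
$X=(h,z_0)$. Put $d:=1-|z_0|$, so that $\lambda=hd^n$. Let $\rho:=\theta d$,
with $\theta\in(0,1/2)$ to be chosen. By \eqref{rough},
$h^n\le C_1d^n/\Lambda$. Hence $h\le\rho$ if $\Lambda\ge C_1\theta^{-n}$. Define
$$Q:=\{|x_1-h|<\rho,\ |z-z_0|<\rho\},\qquad f(z):=\lambda(1-|z|)^{-n},\qquad
G:=Q\cap\{x_1<f\}.$$
Then $F\cap Q\subseteq G$, so $H[F](X)\le0$ by (B).

In $B_\rho(z_0)$ we have $f\ge ch$ and $|D^2f|\le Ch/d^2$. The cylinder $Q$ is
symmetric about $X$. Comparing $G$ with its tangent half-space at $X$, we get
$${\rm PV}\int_Q(\chi_{G^c}-\chi_G)K_X\ge-Chd^{-2}\rho^{1-s}
=-C\theta^2h\rho^{-1-s}.$$
Moreover, $G$ contains $(0,ch)\times B_\rho(z_0)$, and the part of this set
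covered by $F$ has measure at most $CI$. Therefore
$$\int_{G\setminus F}K_X\ge c\rho^{-n-1-s}\big(ch\rho^n-CI\big).$$
For $Y\notin Q$ we have $|X-Y|\ge c\rho(1+|Y|)$. Comparing $F$ with $\{x_1<h\}$,
we obtain
$$\int_{Q^c}(\chi_{F^c}-\chi_F)K_X\ge-2\int_{Q^c\cap F\cap\{x_1>h\}}K_X
\ge-C\rho^{-n-1-s}I .$$
Since $I<h\rho^n\theta^{-n}/\Lambda$, these three estimates give
$$0\ge H[F](X)\ge h\rho^{-1-s}\big(c-C\theta^2-C\theta^{-n}\Lambda^{-1}\big).$$
This is impossible if we take $\theta$ small and then $\Lambda$ large.
\end{proof}

The last lemma is a half-space theorem for subgraphs in low dimension.

\begin{lemma}\label{LOW}
Let $n\le2$ and $\sigma_0>0$. Let $F\subseteq\{x_1<0\}$ be a subsolution in
$\{x_1>-\sigma_0\}$. Suppose that $F-\tau e\subseteq F$ for all $\tau\ge0$ and
that $\sup_{\overline F}x_1=0$. Then $F=\{x_1<0\}$.
\end{lemma}

\begin{proof}
If $0\in\overline F$, apply \eqref{touch} with $G=\{x_1<0\}$. Suppose instead
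that $\overline F\cap\B_{2\sigma}=\varnothing$ for some
$\sigma\in(0,\sigma_0)$. By the monotonicity of $F$,
\begin{equation}\label{tube}
\text{if $(x_1,z)\in\overline F$ and $x_1>-\sigma$, then
$|z-\tau e|>\sigma$ for all $\tau\ge0$.}
\end{equation}

Fix $b\in(1-s,1)$, so that \eqref{R-} applies. Let
$k(z):=\min\{|z|^{-b},\rho^{-b}\}$, with $\rho\in(0,\sigma/2)$. The function
$|z|^{-b}-k$ is nonnegative, vanishes outside $B_\rho$, and has integral at most
$C\rho^{n-b}$. If $\rho$ is small, superadditivity gives
$$\M(-k)(z)\ge c|z|^{-b-1-s}-C\rho^{n-b}|z|^{-n-1-s}>0
\qquad\text{for }|z|\ge\sigma .$$
Define
$$\psi_R(z):=\frac{\sigma(1-b)}{2R^{1-b}}\int_0^Rk(z-\tau e)\,d\tau .$$
Then $0\le\psi_R\le\sigma$, and $\psi_R$ vanishes at infinity. Also
${\rm Lip}(\psi_R)\le CR^{b-1}$, with $C$ independent of $R$, and
$\psi_R\to\sigma/2$ pointwise as $R\to\infty$.

We claim that $x_1+\psi_R(z)\le0$ on $\overline F$ when $R$ is large. Otherwise
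this function has a positive maximum $\lambda$ at some $X\in\overline F$. There
$x_1>-\sigma$, so $\M(-\psi_R)(z)>0$ by \eqref{tube}. The set
$G:=\{x_1<\lambda-\psi_R\}$ contains $F$, and $H[G](X)>0$ by \eqref{pucci}. This
contradicts \eqref{touch}.

Letting $R\to\infty$, we find $x_1\le-\sigma/2$ on $\overline F$, contrary to
the hypothesis.
\end{proof}

\section{Global solutions and proofs of Theorems \ref{T2} and \ref{T3}(i)}\label{S5}

In each proof below, $u$ is a generalized solution given by Theorem \ref{T1},
$E$ is its subgraph, and $N=\{u=-\infty\}$. We show that $|N|=0$. The same
argument, applied to $-u$, gives $|\{u=+\infty\}|=0$. Then $u$ is a solution by
Lemma \ref{PN}.

\begin{proof}[Proof of Theorem \ref{T2}]
Assume first \eqref{thick}, and take $r=1$. If $|N|>0$, then Lemma \ref{WH}
applies to $N\times\R$ for some $\eta>0$. For all large $R$ it gives
$$R^{1-n}\,|(\R^n_+\setminus\Omega)\cap B_R|\le C\,I_R\big((N\times\R)^c\big)
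\le C\eta ,$$
which contradicts \eqref{thick}.

Now let $n\le2$. If $\Omega$ contains a set $\{x_1>a_0\}$, up to a null set,
take $r=a_0+1$. Otherwise take $r=1$. Suppose that $|N|>0$, and let
$a:=\inf_{\overline N}x_1\ge0$. Lemma \ref{LOW}, applied to the image of
$N\times\R$ under $x_1\mapsto a-x_1$, shows that $N=\{x_1>a\}$. Since
$N\subseteq\Omega$, we are in the first of the two cases. Since $u$ is bounded
in $B_r$, we have $a>a_0$.

Thus $E\subseteq\{x_1<a\}$, $\sup_{\overline E}x_1=a$, and $E$ is a subsolution
in $\{x_1>a_0\}$. A second application of Lemma \ref{LOW} gives
$E=\{x_1<a\}$. This is impossible, because $g$ is finite on $\{x_1<0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Take $r=1$ and suppose that $|N|>0$. By Lemma \ref{WH}, $I_R((N\times\R)^c)$
stays bounded as $R\to\infty$. The set $(N\times\R)^c$ is a subsolution in
$\{x_1>0\}$, so $x_1$ is bounded above on it by Lemma \ref{SUP}. As this set
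contains $E$, the number $a:=\sup_{\overline E}x_1$ is finite. It is positive
because $u$ is bounded in $B_1$.

We apply Lemma \ref{WH} to the image of $E$ under $x_1\mapsto a-x_1$, with any
$\eta\in(0,a/2)$. Since $\eta$ is arbitrary, we get
$$|E^c\cap\{x_1<a\}\cap\B_R|=o(R^n)\qquad\text{as }R\to\infty .$$
On the other hand, for large $R$ the growth assumption implies that this set
contains
$$\big\{(x,t):\ x_1<0,\ \ |x|<cR^{\frac{n-1}n},\ \ R/4<t<R/2\big\},$$
whose measure is a positive multiple of $R^n$. This is a contradiction.
\end{proof}

\section{Nonexistence in a half-space and proof of Theorem \ref{T3}(ii)}\label{S6}

In this section $n\ge3$ and $p>\frac n{n-1}$. These two assumptions allow us to
fix
$$b\in(1,\,n-1-s),\qquad \kappa:=\frac n{p(n-1)}\in\Big(\frac1p,1\Big),\qquad
\alpha:=\kappa(b-1).$$
Our barrier is built from the potentials
$$\Psi(z):=\int_0^\infty\frac{(1+\tau)^\alpha}{|z-\tau e|^{b}}\,d\tau,\qquad
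\Psi_1(z):=\int_0^\infty\frac{(1+\tau)^\alpha}{|z-\tau e|^{b+1+s}}\,d\tau .$$
Since $\alpha<b-1$, they are finite and smooth off the half-line
$\{\tau e:\tau\ge0\}$, and $\Psi(-\tau e)\to0$ as $\tau\to+\infty$. Since $b>1$,
they are infinite on the half-line. We set
$$\psi:=\min\{\Psi,2\},\qquad
W_\varepsilon:=\{(x,t):\ t\ge0,\ |x|\le\varepsilon t^{1/p}\}.$$

\begin{lemma}\label{BAR}
The function $\psi$ is Lipschitz. Moreover, there are $c,C,\varepsilon_1>0$ with
the following property. If $X=(x_1,z)$ satisfies $\psi(z)<2$, and
$\varepsilon\le\varepsilon_1$, then $X$ is at positive distance from
$W_\varepsilon$, and
$$\M\psi(z)\ge c\,\Psi_1(z),\qquad
\int_{W_\varepsilon}K_X\le C\varepsilon^n\,\Psi_1(z).$$
\end{lemma}

\begin{proof}
Suppose that $\Psi(z)\le2$. Given $\tau\ge0$, put $\varrho:=|z-\tau e|$.
Restricting the integral that defines $\Psi$ to $[\tau,\tau+\varrho]$, we get
$2\ge(1+\tau)^\alpha\varrho\,(2\varrho)^{-b}$. That is,
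\begin{equation}\label{dist}
|z-\tau e|\ge c\,(1+\tau)^\kappa\qquad\text{for all }\tau\ge0 .
\end{equation}
In particular $|\nabla\Psi|\le C\Psi\le C$ on $\{\Psi\le2\}$, and $\psi=2$ near
the half-line. So $\psi$ is Lipschitz.

If $\psi(z)<2$, then $\psi\le\Psi$ with equality near $z$. By superadditivity
and \eqref{R+},
$$\M\psi(z)\ge\M\Psi(z)\ge c\,\Psi_1(z).$$

Finally, let $Y\in W_\varepsilon$ have height $\tau$. Since $\kappa>1/p$,
estimate \eqref{dist} shows that, for small $\varepsilon$,
$$|X-Y|\ge|z-\tau e|-\varepsilon\tau^{1/p}\ge\tfrac12|z-\tau e|\ge c.$$
We have $n/p=\alpha+\kappa(n-b)$, so \eqref{dist} also gives
$\tau^{n/p}\le C(1+\tau)^\alpha|z-\tau e|^{n-b}$. Hence
$$\int_{W_\varepsilon}K_X\le
C\varepsilon^n\int_0^\infty\frac{\tau^{n/p}}{|z-\tau e|^{n+1+s}}\,d\tau
\le C\varepsilon^n\,\Psi_1(z).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
After a vertical translation, $g(x)\ge c|x|^p$. We assume that $x_1$ is not
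bounded above on $\overline E$, and we prove that $F:=E^c\cap\{x_1>0\}$ is a
null set.

For $m>0$, let $E_m:=E/m$ and $F_m:=F/m$. Then $E_m$ is $s$-minimal in
$\{x_1>0\}$, and
\begin{equation}\label{thin}
E_m^c\subseteq F_m\cup W_{\varepsilon_m},\qquad\text{where }
\varepsilon_m=Cm^{\frac1p-1}\to0\text{ as }m\to\infty .
\end{equation}
Fix $\delta\in(0,1)$ with
$\delta\big({\rm Lip}(\psi)+2\,{\rm Lip}(\varphi)\big)\le\ell$, and consider the
nonempty open set
$$U:=\{0<x_1<\delta(1-\psi(z))\}.$$

\noindent\emph{Step 1: $U\subseteq E_m$ for all large $m$.}
If this fails for some large $m$, then
$$\lambda_*:=\inf_{\overline{F_m}}\big(x_1+\delta\psi(z)\big)\in[0,\delta).$$
Choose $\eta>0$ with $\lambda_*+\eta<\delta$. For all large $R\geq 1$, the
function
$$x_1+\delta\psi(z)-2\eta\varphi(z/R)$$
takes on $\overline{F_m}$ a value less than $\lambda_*-\eta$. It is at least
$\lambda_*$ at the points of $\overline{F_m}$ with $|z|\ge2R$. Hence it attains
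its minimum $\lambda<\lambda_*-\eta$ at a point $X=(x_1,z)\in\overline{F_m}$
with $|z|<2R$. At this point $x_1+\delta\psi(z)\le\lambda+2\eta<\delta$. Thus
$0\le x_1<\delta$ and $\psi(z)<1$.

Let $f:=\lambda-\delta\psi+2\eta\varphi(\cdot/R)$ and $G:=\{x_1>f\}$. Then $G$
contains both $F_m$ and $\{x_1>\delta\}$. By \eqref{pucci} and Lemma \ref{BAR},
$$H[G](X)\ge\M(-f)(z)\ge c\delta\,\Psi_1(z)-CR^{-1-s}.$$
By \eqref{thin} and Lemma \ref{BAR}, the set $E_m^c$ coincides with $F_m$ near
$X$. So it is a subsolution near $X$, even if $x_1=0$. From \eqref{touch} we
obtain
$$\int_{E_m\cap\{x_1>\delta\}}K_X\le\int_{W_{\varepsilon_m}}K_X-\frac12H[G](X)
\le(C\varepsilon_m^n-c\delta)\,\Psi_1(z)+CR^{-1-s}.$$
The constants do not depend on $m$ or $R$, so the first term on the right is
negative when $m$ is large. Since $|X|\le3R$, it follows that
$I_R(E_m-\delta e_1)\le C$ for all large $R$. By Lemma \ref{SUP}, $x_1$ is
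bounded above on $\overline{E_m}$, contrary to our assumption.
\medskip

\noindent\emph{Step 2: $|F\cap\B_R|=o(R^{n+1})$ as $R\to\infty$.}
Let $E_\infty$ be the limit of $E_m$ along any convergent sequence with
$m\to\infty$. It is $s$-minimal in $\{x_1>0\}$, and it contains $\{x_1<0\}$ by
\eqref{thin}. Thus $E_\infty^c$ is a subsolution in $\R^{n+1}$.

For each $R>0$, Step 1 gives $E_m=RE_{Rm}\supseteq RU$ when $m$ is large. Hence
$E_\infty\supseteq RU$, and so
$$I_R(E_\infty)\ge I_R(RU)=R\,I_1(U)\qquad\text{for all }R>0 .$$
If $|E_\infty^c|>0$, this contradicts Lemma \ref{WH}. So $E_\infty=\R^{n+1}$,
and the claim follows by compactness.
\medskip

\noindent\emph{Step 3: $F$ is a null set.}
Fix $\sigma\in(0,1)$, and suppose that $X=(x,t)\in\overline F\cap\B_R$ has
$|x|\ge\sigma R$. We have $|x|\le CR^{1/p}$ on $(E^c\setminus F)\cap\B_{2R}$.
So, for large $R$, the set $E^c$ coincides with $F$ in $\B_{\sigma R/2}(X)$ and
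is a subsolution there. Then (A) gives $|F\cap\B_{2R}|\ge c(\sigma R)^{n+1}$,
which Step 2 excludes for large $R$. Consequently, there is a nonincreasing
function $\sigma(R)\to0$ such that
$$\overline F\cap\B_R\subseteq\{|x|\le\sigma(R)R\}.$$

Let $h(R)$ be the supremum of $x_1$ over $\overline F\cap\B_R$, with $h(R)=0$ if
this set is empty. Let
$$h^*(R):=\sup_{R'\ge R}\frac{h(R')}{R'}\le1 .$$
Then $|F\cap\B_R|\le C\sigma(R)^{n-1}R^nh(R)$. Summing over dyadic annuli, we
get
$$I_R(E^c)\le C\sigma(R)^{n-1}\sum_{j\ge0}2^{-j(1+s)}h(2^jR)
\le C\sigma(R)^{n-1}R\,h^*(R).$$
Therefore Lemma \ref{SUP} applies to $E^c$ for all $R\ge R_0$, if $R_0$ is
large. It gives
$$\frac{h(R/2)}{R/2}\le C\sigma(R)^{n-1}h^*(R)\le\frac12\,h^*(R_0/2).$$
Taking the supremum over $R\ge R_0$, we conclude that $h^*(R_0/2)=0$. Hence
$|F|=0$.
\medskip

This proves the stated alternative. If $E$ is the subgraph of a function $u$,
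then either $u=+\infty$ in $\Omega$, or $u=-\infty$ in $\{x_1>a\}$. In neither
case is $u$ a solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
After a rigid motion, $\Omega\subseteq\R^n_+$. If $\Omega$ is not a half-space,
it is also contained in a half-space with a different inner normal. Then
$|(\R^n_+\setminus\Omega)\cap B_R|\ge cR^n$ for large $R$, so \eqref{thick}
holds. Theorem \ref{T2} covers this case and the case $n\le2$. If $\Omega$ is a
half-space and $n\ge3$, we may assume that $\Omega=\R^n_+$. Then the datum
$g(x)=|x|^2$ has no solution, by Theorem \ref{T3}(ii).
\end{proof}

\end{document}
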